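\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\def\s{\mathbb{S}}
\def\h{\mathbb{H}}
\def\r{\mathbb{R}}
\def\z{\mathbb{Z}}
\def\q{\mathbb{Q}}
\def\c{\mathbb{C}}
\def\p{\mathbb{P}}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Closed twisted products and embedded Hamiltonian-minimal Lagrangian submanifolds in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the period problem for the Legendre curves that Castro, Li and Urbano used to construct Hamiltonian-minimal Lagrangian submanifolds, for all values of the parameters. As a consequence we classify the compact embedded Hamiltonian-minimal Lagrangian submanifolds of $\c\p^{p+q-1}$ that are invariant under $O(p)\times O(q)$, and we count the minimal ones exactly. The list contains new one-parameter families, and the same curves give non-homogeneous embedded Hamiltonian-minimal tori in $\c\p^n$ for every $n\geq 3$. We also solve the period problem in complex hyperbolic space, where the only simple closed curves turn out to be the known circles.
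\end{abstract}

\section{Introduction}

Consider a Lagrangian immersion in a Kaehler manifold with complex structure $J$, and let $H$ be its mean curvature vector. Following Oh [O2], the immersion is {\em Hamiltonian-minimal} ({\em H-minimal}) if its volume is stationary under compactly supported Hamiltonian deformations. This amounts to ${\rm div}\,JH=0$. Legendrian immersions in $\s^{2n+1}$ that satisfy the same equation are called {\em C-minimal}. They are the local horizontal lifts of the H-minimal immersions in $\c\p^n$.

The main result of Castro, Li and Urbano [CLU] combines two C-minimal immersions $\psi_1,\psi_2$ in $\s^{2p-1}$ and $\s^{2q-1}$ with a Legendre curve $\gamma=(\gamma_1,\gamma_2)$ in $\s^3$. The {\em twisted product} $(\gamma_1\psi_1,\gamma_2\psi_2)$ is C-minimal exactly when, suitably normalized, $\gamma$ solves
\begin{equation}\label{ode}
\gamma_1'\overline{\gamma_1}=-\gamma_2'\overline{\gamma_2}=i\,e^{i\mu t}\,\overline{\gamma_1}^{\,p}\,\overline{\gamma_2}^{\,q}
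\end{equation}
for some $\mu\in\r$. The value $\mu=0$ corresponds to minimal products. Which solutions close up, and which give embeddings, was left open. For $\mu\neq0$ the only solutions exhibited in [CLU] have $|\gamma_1|$ constant, and these also give all the embeddings in $\c\p^n$ found there.

Later work has concentrated on $\mu=0$. Haskins and Kapouleas [HK], who introduced the name twisted product, studied the asymptotics of the angular period and obtained a dense set of closed solutions. For $p=1$ see also [H] and [A]. Recently Li and Zhang [LZ] showed that a closed minimal twisted product of embedded factors is embedded in $\c\p^n$ precisely when a certain winding number equals one, and they bounded its Hamiltonian index from below. For $\mu\neq 0$, [HK] and [AC] again use only solutions with $|\gamma_1|$ constant, and [AC] points out the difficulty of deciding closedness in general. The case $(p,q)=(1,2)$ belongs to the study of $\s^1$-invariant tori in $\c\p^2$ (see [MS]), and the Euclidean analogue of (\ref{ode}) was analyzed qualitatively in [ACR]. To our knowledge, for general $(p,q)$ it was not known how many solutions have a given period, even when $\mu=0$.

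In this paper we answer that question for all $p$, $q$ and $\mu$. Theorem 1 lists the oscillating solutions of (\ref{ode}) with any prescribed angular period, and in particular the closed ones. The proof rests on a pointwise comparison between solutions of equal width (Lemma 2) and on the strict monotonicity of the period when $\mu=0$ (Lemma 5).

In $\c\p^n$, $n=p+q-1$, we deduce a complete classification of the compact embedded H-minimal Lagrangian submanifolds invariant under $O(p)\times O(q)$ (Theorem 2). Put $h=pq/(p+q)$. Besides $\r\p^n$ and the embeddings of [CLU], there are exactly: one minimal submanifold for each integer $k$ with $\sqrt{h/2}<k<h$; two one-parameter families for each positive integer $k<h$; and, if $p,q\geq2$, a one-parameter family of embeddings of $\s^1\times(\s^{p-1}\times\s^{q-1})/\z_2$.

With more general factors, we count the embedded minimal twisted products and prove that those with $|\gamma_1|$ non-constant are all Hamiltonian unstable (Corollary 2). We also obtain non-homogeneous embedded H-minimal tori in every $\c\p^n$, $n\geq3$ (Corollary 3). This may be compared with the theorem of Luo, Ma and Yin [LMY] that the Clifford torus is the only embedded minimal Lagrangian torus in $\c\p^2$. Cones in $\c^{n+1}$ are treated in Corollary 4, and $\c\h^n$ in Theorem 3 and Corollary 5.

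\section{Twisted products and their profiles}

Let $p,q$ be positive integers with $N:=p+q=n+1\geq 3$. Until Section 6 we assume $p\leq q$, so that $q\geq2$. We write
\[
h=\frac{pq}{N},\qquad m(x)=x^{p-1}(1-x)^{q-1},\qquad f(x)=x^p(1-x)^q .
\]
The Hopf fibration is $\Pi:\s^{2n+1}\rightarrow\c\p^n$, and $\c\p^n$ has holomorphic sectional curvature $4$. We use the following facts from [CLU] (formula (2), Proposition 2, Theorem 1, Corollary 1 and Remark 1 there).

\begin{proposition}
Let $\psi_1:M_1\rightarrow\s^{2p-1}$ and $\psi_2:M_2\rightarrow\s^{2q-1}$ be C-minimal Legendrian immersions with induced metrics $g_1,g_2$, and let $\gamma$ be a regular Legendre curve in $\s^3$ with $\gamma_1\gamma_2\neq0$. Then $\phi=(\gamma_1\psi_1,\gamma_2\psi_2)$ is a Legendrian immersion with metric $|\gamma'|^2dt^2+|\gamma_1|^2g_1+|\gamma_2|^2g_2$. The immersion $\Phi=\Pi\circ\phi$ is H-minimal if and only if $\gamma$ solves (\ref{ode}) after a reparametrization and multiplication by a unit constant. In that case $\Phi$ is minimal if and only if $\mu=0$ and $\psi_1,\psi_2$ are minimal. If $\psi_1,\psi_2$ are minimal, then $n|H|=|\mu|/|\gamma'|$.
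\end{proposition}

For a solution of (\ref{ode}) in $\s^3$ with $\gamma_1\gamma_2\neq0$ we put
\[
\gamma=(\sqrt{x}\,e^{i\theta_1},\sqrt{1-x}\,e^{i\theta_2}),\qquad \vartheta=\theta_1-\theta_2,\qquad Z=e^{-i\mu t}\gamma_1^p\gamma_2^q .
\]
Then $|\gamma'|^2=m(x)$ and $|Z|^2=f(x)$. The well-known first integral for $\mu=0$ extends to every $\mu$.

\begin{lemma}
There is an affine function $\ell$ of slope $\mu/2$ such that $Z=\ell(x)+ix'/2$. With $Q=f-\ell^2$ we have
\begin{equation}\label{red}
x'^2=4Q(x),\qquad x''=2Q'(x),
\end{equation}
\begin{equation}\label{ang}
\theta_1'=\frac{\ell(x)}{x},\qquad\theta_2'=-\frac{\ell(x)}{1-x},\qquad\vartheta'=\frac{\ell(x)}{x(1-x)} .
\end{equation}
Conversely, every affine $\ell$ and every solution of (\ref{red}) in $(0,1)$ arise in this way.
\end{lemma}
{\it Proof:\/} Equation (\ref{ode}) reads $\gamma_1'\overline{\gamma_1}=-\gamma_2'\overline{\gamma_2}=i\overline Z$. Hence $x'=2\,{\rm Im}\,Z$, $x\theta_1'=-(1-x)\theta_2'={\rm Re}\,Z$ and $Z'=-i\mu Z+if'(x)$. The real part of the last equation says that ${\rm Re}\,Z-\mu x/2$ is constant, and (\ref{red}), (\ref{ang}) follow.

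Conversely, put $\mu=2\ell'$ and $Z=\ell(x)+ix'/2$, and define $\theta_1,\theta_2$ by (\ref{ang}). Then (\ref{red}) gives $|Z|^2=f(x)$ and $(\arg Z)'=p\theta_1'+q\theta_2'-\mu$. So (\ref{ode}) holds for suitable initial values of the $\theta_j$.$_\diamondsuit$
\vspace{0.2cm}

We call the curve $(x,\vartheta)$ in $(0,1)\times\r$ the {\em profile} of $\gamma$. It determines $\Phi$. We identify profiles that differ by a reparametrization or by a translation in $\vartheta$. Reversing $t$ replaces $\ell$ by $-\ell$, and translations correspond to the {\em rotations} $[z,w]\mapsto[e^{i\alpha}z,w]$ of $\c\p^n$.

By (\ref{red}) there are three possibilities.
\begin{itemize}
\item The function $x$ is constant. For each value in $(0,1)$ there is one such profile, for which $\pm\ell$ is the tangent line of $\sqrt f$. We call it a {\em circle}. These are the explicit solutions of [CLU].
\item The function $x$ oscillates periodically between two consecutive simple zeros $x_-<x_+$ of $Q$ in $(0,1)$.
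\item In some direction of time, $x$ tends to $0$, to $1$ or to a multiple zero of $Q$. Then $\Phi$ is not periodic.
\end{itemize}

\begin{definition}
Orient an oscillating profile so that $\ell(x_-)>0$, and let $\varepsilon$ be the sign of $\ell(x_+)$. The profile is {\em undulating} if $\varepsilon=1$ and {\em looping} if $\varepsilon=-1$. Its {\em width} is
\[
D=\log\frac{x_+(1-x_-)}{x_-(1-x_+)},
\]
and its {\em period} $\Theta$ is the increment of $\vartheta$ during one full oscillation of $x$.
\end{definition}

Along an oscillating profile, $\Phi$ is periodic in $t$ if and only if $\Theta\in\pi\q$.

\section{The period problem for C-minimal twisted products}

The following result describes all the oscillating solutions of (\ref{ode}) in terms of their period. Its rational cases $\Theta\in\pi\q$, together with the circles, are all the closed H-minimal twisted products of given C-minimal factors.

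\begin{theorem}
There are a decreasing homeomorphism
\[
\Theta_0:(0,\infty)\longrightarrow\left(\pi/h,\ \pi\sqrt{2/h}\right)
\]
and functions $E_j:(0,\infty)\rightarrow[0,\infty]$, $j\geq1$, with the following properties. First, $E_1\equiv0$, and for $j\geq2$ the function $E_j$ is an increasing homeomorphism of an interval $(0,D_j)$, $D_j\leq\infty$, onto $(0,\infty)$, with $E_j=\infty$ elsewhere. Second, for $D>0$ and $\Theta\in\r$, the oscillating profiles of width $D$ and period $\Theta$ are exactly the following:
\begin{enumerate}[(i)]
\item one undulating profile with $\mu=0$, if $\Theta=\Theta_0(D)$;
\item one undulating profile with $\mu<0$, if $\Theta>\Theta_0(D)$;
\item one undulating profile with $\mu>0$, if $\Theta>\Theta_0(D)$ and either $p\geq2$ or $\Theta<2\pi$;
\item one looping profile, if $-E_p(D)<\Theta<E_q(D)$.
\end{enumerate}
For fixed $\Theta$, each of (ii), (iii), (iv) is either empty or a real analytic family parametrized by a half-line of values of $D$.
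\end{theorem}

We begin by writing all profiles of width $D$ over the same interval. Put $y=x_-$ and $\kappa=N/2-1>0$. Introduce the variable $v\in[0,D]$ by
\[
x=\frac{ye^v}{1+yr},\qquad r=e^v-1,
\]
and let $R=e^D-1$. Then $dv=dx/(x(1-x))$ and $\ell(x)=\ell(y)(1+Br)/(1+yr)$ for a constant $B$. So the function $c=\ell/\sqrt f$ is
\begin{equation}\label{c}
c(v)=e^{-pv/2}(1+yr)^\kappa(1+Br),\qquad 1+BR=\varepsilon\,e^{pD/2}(1+yR)^{-\kappa},
\end{equation}
where the second equation expresses $c(D)=\varepsilon$. By Lemma 1,
\begin{equation}\label{Theta}
\frac{d\vartheta}{dv}=\pm\frac{c}{2\sqrt{1-c^2}},\qquad\Theta=\int_0^D\frac{c\,dv}{\sqrt{1-c^2}} .
\end{equation}
Moreover $\mu$ has the sign of $\lambda-1$, where
\[
\lambda:=\frac{\ell(x_+)}{\ell(x_-)}=\frac{1+BR}{1+yR}=\varepsilon\,e^{pD/2}(1+yR)^{-N/2}.
\]

Formula (\ref{c}) defines $c$ for every $y>-1/R$, and we shall use this whole range. Consider the two conditions
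\begin{itemize}
\item[(U)] $c<1$ on $(0,D)$, and $c'\neq0$ at any endpoint where $c=1$;
\item[(L)] $c>-1$ on $(0,D)$, and $c'\neq0$ at any endpoint where $c=-1$.
\end{itemize}
Both are open conditions on $(D,y)$. We say that $(\varepsilon,D,y)$ is {\em admissible} if both hold. Oscillating profiles correspond bijectively to admissible triples with $0<y<1$. For an admissible triple, $1-c^2$ is $v(D-v)$ times a positive analytic function on $[0,D]$. After the substitution $v=Ds$ we see that $\Theta$ is analytic in $(D,y)$ and that (\ref{Theta}) may be differentiated under the integral sign.

\begin{lemma}
Fix $\varepsilon$ and $D$. Then
\begin{equation}\label{comp}
\frac{\partial c}{\partial y}=\frac{\kappa(1-\lambda)}{R}\;e^{-pv/2}(1+yr)^{\kappa-1}\,r(R-r).
\end{equation}
In particular $\partial\Theta/\partial y$ has the sign of $1-\lambda$ at admissible triples. If $y$ tends monotonically to $\bar y>-1/R$ through admissible values, $c$ increases (resp. decreases) along the way, and (U) (resp. (L)) fails at $\bar y$, then $\Theta\rightarrow+\infty$ (resp. $-\infty$).
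\end{lemma}
{\it Proof:\/} Differentiating (\ref{c}), with $B_y=\partial B/\partial y$,
\[
\frac{\partial c}{\partial y}=e^{-pv/2}(1+yr)^{\kappa-1}\,r\,\left[\kappa(1+Br)+B_y(1+yr)\right].
\]
The bracket is affine in $r$ and vanishes at $r=R$, because $c(D)=\varepsilon$ for all $y$. So it equals $\Lambda(R-r)$, where $\kappa+B_y=\Lambda R$ and $\kappa B+yB_y=-\Lambda$. Eliminating $B_y$ we get $\Lambda=\kappa(y-B)/(1+yR)=\kappa(1-\lambda)/R$. This proves (\ref{comp}), and the sign of $\partial\Theta/\partial y=\int_0^D(1-c^2)^{-3/2}\,\partial_yc\,dv$ follows.

For the last claim, suppose that $c$ increases. The limit function $\bar c$ satisfies $\bar c\leq1$. As (U) fails, $1-\bar c$ vanishes at least to second order somewhere in $[0,D]$, so its integral (\ref{Theta}) is $+\infty$. We conclude by monotone convergence. The other case is symmetric.$_\diamondsuit$
\vspace{0.2cm}

Observe also that, for fixed endpoint values, (U) is preserved when $c$ is decreased pointwise, and (L) is preserved when $c$ is increased.

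\begin{lemma}
Let $\varepsilon=-1$ and $0\leq y\leq1$. Then $c$ has a single zero $v_*$ in $(0,D)$, and at least one of the following holds:
\begin{enumerate}[(a)]
\item $c'/c<-1/2$ on $[0,v_*)$. In this case (U) holds and $\int_0^{v_*}c\,(1-c^2)^{-1/2}dv<\pi$.
\item $c'/c>1/2$ on $(v_*,D]$. In this case (L) holds and $\int_{v_*}^D|c|\,(1-c^2)^{-1/2}dv<\pi$.
\end{enumerate}
Alternative (a) holds for $y=0$, and (b) holds for $y=1$.
\end{lemma}
{\it Proof:\/} Since $1+BR<0$, we have $B<0$ and $c$ has a single zero. Away from it,
\[
\frac{c'}{c}=\frac{Be^v}{1+Br}+\kappa\,x(v)-\frac p2,\qquad x(v)=\frac{ye^v}{1+yr},
\]
and $x(v)$ is nondecreasing. The first term is negative for $v<v_*$. For $v>v_*$ it equals $1-(1-B)/(1+Br)>1$. So (a) holds if $\kappa\,x(v_*)\leq(p-1)/2$, and (b) holds if $\kappa\,x(v_*)\geq(p-1)/2$. We have $x\equiv0$ for $y=0$ and $x\equiv1$ for $y=1$. Finally, using $|c|$ as the variable, the integral in question is less than $2\int_0^1(1-c^2)^{-1/2}dc=\pi$.$_\diamondsuit$
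\vspace{0.2cm}

The ends $y=0,1$ lead to the functions $E_j$. For $j\geq1$ let $c_j$ be the linear combination of $e^{(j/2-1)v}$ and $e^{jv/2}$ with $c_j(0)=1$ and $c_j(D)=-1$. Define $E_j(D)$ as the integral (\ref{Theta}) of $c_j$ if $c_j$ satisfies (U) and (L), and $E_j(D)=\infty$ otherwise. For $\varepsilon=-1$, formula (\ref{c}) gives
\begin{equation}\label{ends}
c(v)=c_q(v)\ \mbox{ at } y=1,\qquad c(v)=-c_p(D-v)\ \mbox{ at } y=0 .
\end{equation}

\begin{lemma}
The functions $E_j$ have the properties stated in Theorem 1.
\end{lemma}
{\it Proof:\/} The function $c_1(v)=\sinh(D/4-v/2)/\sinh(D/4)$ is strictly decreasing and odd about $D/2$, so $E_1\equiv0$.

Let $j\geq2$ and $\nu=j/2-1\geq0$. Then $c_j=e^{\nu v}(1+Br)$ with $B=-(1+e^{-\nu D})/R<0$, and $e^{-\nu v}c_j'$ is strictly decreasing. Hence (L) always holds, and (U) holds if and only if $c_j'(0)=\nu+B<0$. This inequality is $\nu(e^D-1)<1+e^{-\nu D}$. It defines an interval $(0,D_j)$, with $D_2=\infty$ and $D_j<\infty$ for $j\geq3$.

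For $0<s<1$ we have
\[
c_j(Ds)=e^{\nu Ds}(1-b)-e^{-\nu D(1-s)}\,b,\qquad b=\frac{e^{Ds}-1}{e^D-1}\in(0,1).
\]
Since $b$ is strictly decreasing in $D$, the value $c_j(Ds)$ is strictly increasing in $D$. It tends to $1-2s$ as $D\rightarrow0$. Therefore $E_j(D)/D$ is strictly increasing on $(0,D_j)$ and tends to $0$ as $D\rightarrow0$. It follows that $E_j$ is positive and increasing, that $E_j(0^+)=0$, and that $E_2(D)\rightarrow\infty$ as $D\rightarrow\infty$. For $j\geq3$ we have $c_j'(0)=0$ when $D=D_j$, so $E_j(D)\rightarrow\infty$ as $D\uparrow D_j$ by monotone convergence.$_\diamondsuit$
\vspace{0.2cm}

We now turn to $\mu=0$. Here $\ell$ is a constant $\tau$ with $0<\tau^2<f_0:=f(p/N)=\max f$, and $x_\pm$ are the two roots of $f=\tau^2$ in $(0,1)$. So there is exactly one such profile of each width $D$. Let $\Theta_0(D)$ be its period.

\begin{lemma}
We have $d\Theta_0/d\tau>0$, and $\Theta_0(D)$ decreases from $\pi\sqrt{2/h}$ to $\pi/h$ as $D$ goes from $0$ to $\infty$.
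\end{lemma}
{\it Proof:\/} Put $\xi=x-p/N$ and $\sigma={\rm sign}(\xi)\sqrt{1-f/f_0}$. Then $x\mapsto\sigma$ is an analytic diffeomorphism of $(0,1)$ onto $(-1,1)$. Since $f'=-N\xi m$,
\[
2\sigma\frac{d\sigma}{d\xi}=\xi M,\qquad \sigma^2=\xi^2\int_0^1 s\,M(s\xi)\,ds,
\]
where $M=Nm/f_0$ is regarded as a function of $\xi$.

We claim that $P(\sigma):=\sigma/\xi$ is strictly concave. We have $P'(\sigma)=1/\xi-2\sigma^2/(\xi^3M)$, and so
\[
\frac{d}{d\xi}P'(\sigma)=\frac{3}{\xi^2}\left(2(1+\zeta)\frac{\sigma^2}{\xi^2M}-1\right),\qquad\zeta=\frac{\xi M'(\xi)}{3M(\xi)} .
\]
Let $\xi\neq0$. If $\zeta\leq-1$, this expression is negative. Suppose $\zeta>-1$. As $m$ is strictly log-concave, $M^{-1/3}$ is strictly convex and lies above its tangent line at $\xi$. That is, $M(s\xi)<M(\xi)(1+\zeta(1-s))^{-3}$ for $0\leq s<1$. Therefore
\[
\frac{\sigma^2}{\xi^2M}<\int_0^1\frac{s\,ds}{(1+\zeta(1-s))^3}=\frac1{2(1+\zeta)} ,
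\]
and the expression is again negative. This proves the claim.

Write $\tau^2=f_0(1-a^2)$ with $0<a<1$. The width increases from $0$ to $\infty$ with $a$. We have
\[
\Theta_0=\int_{x_-}^{x_+}\frac{\tau\,dx}{x(1-x)\sqrt{f-\tau^2}}=\frac2N\int_{-a}^a\frac{\sqrt{1-a^2}\,P(\sigma)\,d\sigma}{(1-\sigma^2)\sqrt{a^2-\sigma^2}} .
\]
The substitution $\sigma=a\sin\alpha/\sqrt{1-a^2\cos^2\alpha}$ turns this into
\[
\Theta_0=\frac2N\int_0^{\pi/2}\bigl(P(\sigma)+P(-\sigma)\bigr)\,d\alpha .
\]
For fixed $\alpha\in(0,\pi/2)$ we have $\partial\sigma/\partial a>0$, and $\sigma$ goes from $0$ to $1$. Since $P'(\sigma)<P'(-\sigma)$ for $\sigma>0$, we get $d\Theta_0/da<0$. The two limits follow from $P(0)^2=M(0)/2=N^2/(2h)$ and $P(1)+P(-1)=N/q+N/p=N/h$.$_\diamondsuit$

\begin{remark}
{\rm The new point in Lemma 5 is the monotonicity; for the asymptotics of the period see [HK]. Deducing monotonicity of a period from a convexity property is in the spirit of Chicone [C]. The concavity of $P$ is equivalent to the convexity of $(\int_0^1sM(s\xi)ds)^{-1/2}$, which, apart from strictness, is an instance of Ball's theorem on log-concave functions [B].}
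\end{remark}

{\it Proof of Theorem 1:\/} Fix $D>0$ and let $y$ run over $[0,1]$.

Let $\varepsilon=-1$. Then $\lambda<0$, so $c$ increases with $y$ by Lemma 2. Hence (U) holds on an initial subinterval of $[0,1]$ and (L) on a final one. These subintervals are relatively open. By Lemma 3 they contain $0$ and $1$ respectively, and they cover $[0,1]$. So they meet, and the admissible $y$ form a nonempty interval $I$, on which $\partial\Theta/\partial y>0$.

If $1\in I$, then $\Theta=E_q(D)$ at $y=1$ by (\ref{ends}). Otherwise $E_q(D)=\infty$, condition (U) fails at the upper end of $I$, and $\Theta\rightarrow+\infty$ there by Lemma 2. In the same way $\Theta$ tends to $-E_p(D)$ at the lower end. So $\Theta$ maps $I\cap(0,1)$ bijectively onto $(-E_p(D),E_q(D))$. This proves (iv).

Let $\varepsilon=1$. Then $c>0$ on $[0,D]$ and only (U) matters. The function $\lambda$ decreases strictly from $e^{pD/2}$ to $e^{-qD/2}$, so it equals $1$ at a single point $y_0\in(0,1)$. This point is the profile with $\mu=0$, which gives (i). We have $\mu>0$ for $y<y_0$ and $\mu<0$ for $y>y_0$. By Lemma 2, $c$ increases as $y$ moves away from $y_0$ in either direction. So the admissible $y$ form an interval around $y_0$, and $\Theta$ increases strictly from $\Theta_0(D)$ on each side.

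At $y=1$ we have $c=e^{\nu v}(1+Br)$ with $\nu=q/2-1\geq0$ and $B=(e^{-\nu D}-1)/R\geq-\nu$. Thus $c'(0)\geq0$ and (U) fails. By Lemma 2, $\Theta$ takes every value in $(\Theta_0(D),\infty)$ exactly once for $y>y_0$. This is (ii).

At $y=0$, the function $c(D-v)$ is the one just considered, with $p$ in place of $q$. So the same conclusion holds on this side if $p\geq2$. If $p=1$, then $c=\cosh(v/2-D/4)/\cosh(D/4)$ at $y=0$. This function is admissible, and the substitution $\sinh(v/2-D/4)=\sinh(D/4)\sin\alpha$ gives $\Theta=2\pi$. This proves (iii).

Finally, for fixed $\Theta$ the conditions on $D$ in (ii), (iii) and (iv) define half-lines or empty sets, by Lemmas 4 and 5. As $\partial\Theta/\partial y\neq0$ in these cases, $y$ is an analytic function of $D$.$_\diamondsuit$

\section{Embedded H-minimal Lagrangian submanifolds in complex projective space}

By Theorem 1, if $p\geq2$ there is exactly one looping profile with $\Theta=0$ for each $D>0$, and if $p=1$ there is none. We call these profiles {\em ovals}. The {\em extent} $W$ of an oval is the length of its range of $\vartheta$.

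We say that a compact embedded Legendrian submanifold $M_i$ has {\em order} $d_i$ if $e^{i\alpha}M_i=M_i$ when $e^{id_i\alpha}=1$, and $e^{i\alpha}M_i\cap M_i=\emptyset$ otherwise. For example, the real sphere $\s^{p-1}\subset\s^{2p-1}$ has order $2$. For minimal products, part 2 of the next result corresponds to the criterion in [LZ, Theorem E].

\begin{proposition}
Let $M_1\subset\s^{2p-1}$ and $M_2\subset\s^{2q-1}$ be C-minimal of orders $d_1,d_2$, and let $d={\rm lcm}(d_1,d_2)$. The image of their twisted product along a circle or an oscillating profile is a compact embedded submanifold of $\c\p^n$ if and only if the profile is
\begin{enumerate}
\item a circle, or
\item undulating with $\Theta=2\pi/(dk)$ for a positive integer $k$, or
\item an oval with $W<2\pi/d$.
\end{enumerate}
In case 3 the image is diffeomorphic to $\s^1\times(M_1\times M_2)/\z_{\gcd(d_1,d_2)}$. Every oval has $W<\pi$, and $W\rightarrow0$ as $D\rightarrow0$.
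\end{proposition}
{\it Proof:\/} The map
\[
(x,e^{i\vartheta},z,w)\longmapsto[\sqrt x\,e^{i\vartheta}z,\sqrt{1-x}\,w]
\]
is an immersion of $(0,1)\times\s^1\times M_1\times M_2$ in $\c\p^n$, and it is proper over the region $0<x<1$. It identifies exactly the orbits of the free action $(x,e^{i\vartheta},z,w)\mapsto(x,e^{i\vartheta}\zeta_2/\zeta_1,\zeta_1z,\zeta_2w)$ of $\z_{d_1}\times\z_{d_2}$. So its image $Y$ is a submanifold, fibred over the cylinder
\[
C_d=(0,1)\times\r/(2\pi/d)\z
\]
with fibre $(M_1\times M_2)/\z_{\gcd(d_1,d_2)}$. The twisted product is the preimage in $Y$ of the profile. We must therefore decide when the profile projects onto a simple closed curve of $C_d$. This is clear for circles.

An undulating profile has $\vartheta'>0$. It is the graph of an analytic function $x=X(\vartheta)$ of least period $\Theta$. The function $X(\vartheta+2\pi/d)-X(\vartheta)$ has mean zero, so it vanishes somewhere. If the projection is embedded, this function vanishes near such a point, and hence identically. So the projection is a simple closed curve if and only if $2\pi/d$ is a multiple of $\Theta$.

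For a looping profile, one rising arc is $\vartheta=g(v):=\frac12\int_0^vc\,(1-c^2)^{-1/2}$, and the two adjacent arcs are $\vartheta=-g(v)$ and $\vartheta=\Theta-g(v)$. We have $g'>0$ on $(0,v_*)$, $g'<0$ on $(v_*,D)$, $g(0)=0$ and $g(D)=\Theta/2$. If $\Theta>0$, then $g=\Theta/2$ at a point of $(0,v_*)$. If $\Theta<0$, then $g=0$ at a point of $(v_*,D)$. In both cases two arcs cross transversally.

If $\Theta=0$, then $g>0$ on $(0,D)$, and the profile is a simple closed curve with $W=2g(v_*)$. It projects injectively to $C_d$ when $W<2\pi/d$, and then it bounds a disc, over which the fibration is trivial. When $W\geq 2\pi/d$, the arcs $g$ and $2\pi/d-g$ meet without coinciding locally, so the projection is not embedded.

For an oval, both integrals in Lemma 3 are equal to $W$. Hence $W<\pi$. By (\ref{c}), $c(Ds)\rightarrow1-2s$ in $C^1[0,1]$ as $D\rightarrow0$, uniformly in $y\in[0,1]$. Hence $W=O(D)$.$_\diamondsuit$
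\vspace{0.2cm}

The group $G=O(p)\times O(q)$ acts on $\c\p^n$ by block diagonal matrices.

\begin{theorem}
Let $1\leq p\leq q$, $p+q=n+1\geq3$ and $h=pq/(p+q)$. Up to rotations, the compact connected embedded H-minimal Lagrangian submanifolds of $\c\p^n$ invariant under $O(p)\times O(q)$ are $\r\p^n$ and the twisted products of $\s^{p-1}$ and $\s^{q-1}$ along the following profiles, without repetitions:
\begin{enumerate}
\item the circles, which give the embeddings of [CLU, Corollary 4];
\item for each integer $k$ with $\sqrt{h/2}<k<h$, the unique profile with $\mu=0$ and $\Theta=\pi/k$;
\item for each integer $k$ with $1\leq k<h$ and each $D$ with $\Theta_0(D)<\pi/k$, the two undulating profiles of width $D$ and period $\pi/k$, one with $\mu>0$ and one with $\mu<0$;
\item if $p\geq2$, the oval of width $D$, for each $D>0$.
\end{enumerate}
The submanifolds in 1, 2 and 3 are diffeomorphic to $(\s^1\times\s^{p-1}\times\s^{q-1})/(\z_2\times\z_2)$, and those in 4 to $\s^1\times(\s^{p-1}\times\s^{q-1})/\z_2$. Those in 2 are minimal. Those in 3 and 4 have non-constant $|H|$, so they are not homogeneous.
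\end{theorem}
{\it Proof:\/} By Theorem 1 and Proposition 2 with $d=2$, the listed profiles are exactly the circles and oscillating profiles that give embeddings. Here we use that $h<1$ when $p=1$, so that the restriction in Theorem 1 (iii) plays no role. The curves in 2 and 3 are graphs over $\r/\pi\z$, hence isotopic to circles in $C_2$, and this gives the topology. The statements on $H$ follow from $n|H|=|\mu|/\sqrt{m(x)}$. There are no repetitions because the submanifold determines its curve in $C_2$.

Conversely, let $L$ be a submanifold as in the statement. For a unit vector $(z,w)\in\c^p\times\c^q$, the entries of the skew matrices ${\rm Im}(z\bar z^{\,t})$ and ${\rm Im}(w\bar w^{\,t})$ are Hamiltonians of the Killing fields of $G$. These fields are tangent to the connected Lagrangian submanifold $L$, so both matrices are constant on $L$. By invariance they commute with $O(p)$ and $O(q)$ respectively, so they vanish. Hence $z$ and $w$ are complex multiples of real vectors at every point of $L$. This means that
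\[
L\subset Y\cup\r\p^{p-1}\cup\r\p^{q-1},
\]
where $Y$ is as in the proof of Proposition 2. The last two sets have dimension less than $n$, and the fibres of $Y\rightarrow C_2$ are the orbits of $G$. So $L\cap Y$ is the preimage of a nonempty, properly embedded, one-dimensional submanifold of $C_2$. Let $\Gamma$ be one of its components. By Proposition 1, $\Gamma$ is the projection of a profile.

If $\Gamma$ is compact, its preimage is a compact $n$-manifold, so it is all of $L$. The function $x(t)$ is then periodic, the profile is a circle or oscillates, and $L$ is on the list.

If $\Gamma$ is not compact, then $x$ accumulates at $0$ or $1$ along it. So the closure of its preimage contains a point of $L$ of the form $[0,w]$ or $[z,0]$, with $z,w$ real unit vectors. The element $(-I,2ww^t-I)$ of $G$ fixes $[0,w]$ and acts as $-{\rm Id}$ on the tangent space of $\c\p^n$ there. The same holds at $[z,0]$ with $(2zz^t-I,-I)$. As $H$ is $G$-invariant, it vanishes at such a point. But $n|H|=|\mu|/\sqrt{m(x)}\geq|\mu|$ over $\Gamma$, so $\mu=0$.

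Then $\ell$ is constant. Since $\ell^2\leq f(x)$ and $f(0)=f(1)=0$, we get $\ell\equiv0$. Thus $\Gamma$ is a whole segment on which $\vartheta$ is constant. Therefore $L$ contains a rotated copy of $\r\p^n$, and is equal to it.$_\diamondsuit$

\begin{remark}
{\rm When $p,q\neq2$, it suffices to assume invariance under $SO(p)\times SO(q)$, which already forces the two skew matrices to vanish. When $p$ or $q$ equals $2$, the reflections are needed in the argument. We do not treat $SO(2)$-invariant submanifolds with nonzero momentum, which are in general not twisted products of the two spheres.}
\end{remark}

\begin{corollary}
There is a compact connected embedded minimal Lagrangian submanifold of $\c\p^{p+q-1}$ invariant under $O(p)\times O(q)$, other than the rotations of $\r\p^n$ and of the product along the circle $x=p/N$, if and only if $pq>p+q$ and $(p,q)\neq(3,6),(4,4)$. The lowest-dimensional example is in $\c\p^4$, with $(p,q)=(2,3)$.
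\end{corollary}
{\it Proof:\/} We need an integer in $(\sqrt{h/2},h)$. There is none if $h\leq1$ or $h=2$. We can take $k=1$ if $1<h<2$ and $k=2$ if $2<h<8$. For $h\geq8$ the interval has length greater than $1$. Finally, $h=2$ means $(p-2)(q-2)=4$.$_\diamondsuit$
\vspace{0.2cm}

By a theorem of Oh [O1], a compact minimal Lagrangian submanifold of $\c\p^n$ is Hamiltonian stable if and only if its Laplacian has no eigenvalue in $(0,2N)$. The instability in the next result follows from [LZ, Theorem E] when $k\geq2$. For $k=1$ our proof uses the monotonicity of the period.

\begin{corollary}
Let $M_1,M_2$ be minimal of orders $d_1,d_2$, and let $d={\rm lcm}(d_1,d_2)$. The oscillating profiles for which the twisted product is a compact embedded minimal submanifold of $\c\p^n$ are in bijection with the integers $k$ such that
\[
\sqrt{2h}<dk<2h .
\]
All these submanifolds are Hamiltonian unstable.
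\end{corollary}
{\it Proof:\/} The count follows from Proposition 2 and Lemma 5.

Consider the solutions with $\ell\equiv\tau$, $x(0)=x_-$ and $\vartheta(0)=0$ as functions of $(t,\tau)$. Let $T$ be the period of $x$ in $t$, and put $\xi=x-p/N$ and $\chi=\arg Z\in(-\pi/2,\pi/2)$. On functions of $t$ the Laplacian is $m^{-1}d^2/dt^2$, and (\ref{red}) gives $\xi''=-2Nm\xi$. Define
\[
F=N\xi\vartheta_\tau+\chi_\tau ,
\]
where subscripts denote derivatives. Since $\chi'=-N\xi\vartheta'$, we have $F'=N(x'\vartheta_\tau-x_\tau\vartheta')$. Differentiating $\tau=\sqrt f\cos\chi$ in $\tau$ gives $2=-N\xi\vartheta'x_\tau-x'\chi_\tau$. Together these say that $F'\xi-F\xi'=2$.

Hence $F''=-2NmF$, with $F(0)=0$ and $F'(0)=2/\xi(0)<0$. Differentiating the identities $\vartheta(T/2)=\Theta_0/2$ and $\chi(T/2)=0$ in $\tau$, and using Lemma 5, we find
\[
F(T/2)=\frac N2\,\xi(T/2)\,\frac{d\Theta_0}{d\tau}>0 .
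\]
So $F$ has a zero in $(0,T/2)$, and the first Dirichlet eigenvalue of $-m^{-1}d^2/dt^2$ on $[0,T/2]$ is less than $2N$. The odd $T$-periodic extension of the corresponding eigenfunction is an eigenfunction of the submanifold, with eigenvalue in $(0,2N)$.$_\diamondsuit$

\begin{corollary}
For every $n\geq3$, $\c\p^n$ contains a one-parameter family of embedded H-minimal Lagrangian tori with non-constant $|H|$.
\end{corollary}
{\it Proof:\/} Choose $p,q\geq2$. Let $M_1$ be the minimal Legendrian torus $\{|z_j|^2=1/p,\ z_1\cdots z_p>0\}$, which has order $p$, and define $M_2$ in the same way. Apply Proposition 2 to the ovals of small width. The group $\z_{\gcd(p,q)}$ acts on $M_1\times M_2$ by translations, so the quotient is a torus. Finally, $n|H|=|\mu|/\sqrt{m(x)}$ with $\mu\neq0$.$_\diamondsuit$

\section{H-minimal Lagrangian cones in complex Euclidean space}

The cone over a Legendrian immersion is H-minimal (resp. minimal) exactly when the immersion is C-minimal (resp. minimal) [CLU, Section 5]. To get a compact link we need $\gamma$ itself to close in $\s^3$. Part 1 below makes precise the dense set of closed curves found in [HK].

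\begin{corollary}\
\begin{enumerate}
\item The oscillating profiles with $\mu=0$ for which $\gamma$ is closed correspond bijectively, through $\Theta/\pi$, to the rational numbers in $(1/h,\sqrt{2/h})$.
\item Let $p\geq2$. For a countable dense set of $D>0$, the twisted product of $\s^{p-1}$ and $\s^{q-1}$ along the oval of width $D$ is a compact embedded Legendrian submanifold of $\s^{2n+1}$. Its cone is H-minimal and not minimal.
\end{enumerate}
\end{corollary}
{\it Proof:\/} If $\mu=0$, then $Z$ is periodic and stays in the right half-plane. So $p\theta_1+q\theta_2$ is periodic, and over one oscillation $(\theta_1,\theta_2)$ changes by $(q\Theta/N,-p\Theta/N)$. Part 1 now follows from Lemma 5.

Along an oval, (\ref{ang}) shows that both $\theta_j$ change by $-\oint x\,d\vartheta$. Up to sign this is the area $A(D)$ that the oval encloses in $(0,1)\times\r$. The function $A$ is analytic, and $0<A<\pi(x_+-x_-)\leq\pi D/4$. So it is not constant, and $A(D)\in\pi\q$ on a countable dense set. For these $D$ the curve $\gamma$ is closed. The twisted product is then a compact leaf of the flat Hopf bundle over an embedded Lagrangian submanifold of Theorem 2, so it is embedded.$_\diamondsuit$

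\section{The complex hyperbolic case}

Now $p,q\geq1$ are arbitrary with $p+q=n+1\geq3$. By [CLU, Corollary 7], Proposition 1 has an analogue in $\c\h^n$. The second factor lies in the anti-de Sitter space $\h_1^{2q-1}$, and $\gamma$ is replaced by a Legendre curve $\alpha$ in $\h^3_1$ that solves
\[
\alpha_1'\overline{\alpha_1}=\alpha_2'\overline{\alpha_2}=i\,e^{i\mu t}\,\overline{\alpha_1}^{\,p}\,\overline{\alpha_2}^{\,q}.
\]
Put $x=|\alpha_1|^2$, $\vartheta=\arg\alpha_1-\arg\alpha_2$ and $f=x^p(1+x)^q$. The proof of Lemma 1 gives (\ref{red}) and $\vartheta'=\ell(x)/(x(1+x))$. We keep Definition 1, with the width
\[
D=\log\frac{x_+(1+x_-)}{x_-(1+x_+)} .
\]

\begin{theorem}
For $D>0$ and $\Theta\in\r$, the oscillating profiles in the hyperbolic case with width $D$ and period $\Theta$ are exactly the following:
\begin{enumerate}[(i)]
\item one undulating profile, if $p=1$ and $\Theta>2\pi$;
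\item one looping profile, if $\Theta<-E_p(D)$.
\end{enumerate}
In particular, the only profiles that project onto simple closed curves of $(0,\infty)\times\r/(2\pi/d)\z$, for an integer $d\geq1$, are the circles.
\end{theorem}
{\it Proof:\/} Put $y=-x_-$ and $x=x_-e^v/(1+yr)$. Then $dv=dx/(x(1+x))$, and $c=\ell/\sqrt f$ and $\Theta$ are again given by (\ref{c}) and (\ref{Theta}). The only difference is that now $-1/R<y<0$. So Lemma 2 applies, and the functions $c$ at $y=0$ are those already studied. As $y\downarrow-1/R$, (\ref{c}) shows that $\varepsilon c(v)\rightarrow+\infty$ for $0<v<D$. Hence admissibility is lost at some $\bar y>-1/R$.

If $\varepsilon=-1$, then $c$ decreases as $y$ decreases from $0$, and (U) holds throughout. If $E_p(D)=\infty$, then (L) fails at $y=0$ and so for all $y<0$. Otherwise $\Theta$ decreases strictly from $-E_p(D)$ to $-\infty$.

If $\varepsilon=1$, then $\lambda>1$ for $y\leq0$, so $c$ increases as $y$ decreases from $0$. If $p\geq2$, then (U) fails at $y=0$ and so for all $y<0$. If $p=1$, then $\Theta$ increases strictly from $2\pi$ to $\infty$.

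The last assertion follows from the proof of Proposition 2, since undulating profiles have $\Theta>2\pi$ and looping profiles have $\Theta\neq0$.$_\diamondsuit$

\begin{corollary}
The compact connected embedded H-minimal Lagrangian submanifolds of $\c\h^n$, $n\geq2$, invariant under the standard action of $O(n)$ are exactly the embeddings of $(\s^1\times\s^{n-1})/\z_2$ in [CLU, Corollary 9].
\end{corollary}
{\it Proof:\/} Take $(p,q)=(n,1)$ and argue as in Theorem 2. Away from the fixed point of $O(n)$, the submanifold lies over a properly embedded curve in $(0,\infty)\times\r/\pi\z$, and $x$ is bounded on it. Suppose that a component is not compact. Then it approaches the fixed point, where $H=0$. As before we get $\mu=0$ and $\ell\equiv0$, which makes $x$ unbounded. So every component is a simple closed curve, and by Theorem 3 it is a circle.$_\diamondsuit$

\end{document}
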